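# Weakly null sequences with prescribed partial unconditionality: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez-Abad and Todorcevic proved that, for every countable indecomposable ordinal α, some normalized weakly null sequence is β-unconditionally saturated for all β < α and has no unconditional subsequence. We obtain this, with saturation constant 1, by renorming the Maurey–Rosenthal space and applying Mazur's theorem. One further lemma gives their sharper statement, in which the sequence lies in C(K) for a compactum K of Cantor–Bendixson index α+1.

## 1. Introduction

Scalars are real and $\mathbb N=\{1,2,\dots\}$. We write $x|_t$ for the restriction of $x\in c_{00}$ to $t\subseteq\mathbb N$, and $(e_n)$ for the unit vectors. The norm of the summing basis is
$$\|a\|_\Sigma=\max_k|a_1+\dots+a_k|.$$

Families of finite subsets of $\mathbb N$ carry the topology of $2^{\mathbb N}$. A family is *hereditary* if it is closed under subsets. A sequence $(x_n)_{n\in N}$ is *$\mathcal F$-unconditional with constant $C$* if
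$$\Big\|\sum_{n\in t\cap N}a_nx_n\Big\|\le C\Big\|\sum_{n\in N}a_nx_n\Big\|\qquad(t\in\mathcal F,\ a\in c_{00}).$$
A normalized basic sequence $(x_n)$ is *β-unconditionally saturated with constant $C$* if, for every β-uniform barrier $\mathcal C$ on $\mathbb N$, every infinite $M$ contains an infinite $N$ such that $(x_n)_{n\in N}$ is $\overline{\mathcal C}$-unconditional with constant $C$. Barriers are recalled in Section 4.

### Known results

Maurey and Rosenthal [MR] constructed a normalized weakly null sequence with no unconditional subsequence. They showed that such sequences exist in $C(\omega^{\omega^2})$ but not in $C(\omega^\omega)$. Every normalized weakly null sequence has a Schreier-unconditional subsequence; this was announced in [MR] and proved by Odell [O]. Gasparis, Odell and Wahl [GOW] showed that a normalized weakly null sequence in $C(\omega^{\omega^\xi})$ has an unconditional subsequence if it is unconditional for the Schreier family $\mathcal S_\xi$.

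Lopez-Abad and Todorcevic [LT, Theorem 4.12 and Corollary 4.13] proved the results quoted in the abstract. Theirs is the simplest earlier proof that I know. It rebuilds the Maurey–Rosenthal example from blocks of transfinite complexity, using:

* a Ramsey-theoretic approximation theorem for maps on barriers;
* a localized Pták lemma for square roots of means;
* fusion constructions of almost orthogonal systems of such means;
* a computation of the ranks of coded families;
* separate arguments for $\alpha=\omega^\gamma$ with γ a successor and with γ a limit.

There are related results. Argyros and Gasparis [AG] obtain $\mathcal S_\xi$-unconditional subsequences from $\ell_1^\xi$-spreading models. Beanland and Chu [BC] construct $\mathcal S_\xi$-unconditional bases that are conditional, whereas here every subsequence must be conditional.

### Results

**Theorem A.** *Let $\mathcal F$ be a nonempty compact hereditary family of finite sets. There is a normalized, monotone, weakly null basic sequence which is $\mathcal F$-unconditional with constant $1$ and has the following property. For every $\varepsilon>0$, every subsequence has an infinite block sequence $(y_k)$ with*
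$$\|a\|_\Sigma\le\Big\|\sum_k a_ky_k\Big\|\le(1+\varepsilon)\|a\|_\Sigma\qquad(a\in c_{00}).\tag{1}$$

By (1), the vector $\sum_{k\le 2d}(-1)^ky_k$ has norm at most $1+\varepsilon$, while $\sum_{k\le d}y_{2k}$ has norm at least $d$. So no subsequence is unconditional. Taking $\mathcal F$ large enough gives [LT, Theorem 4.12], in the following form.

**Corollary.** *For every countable ordinal α there is a normalized weakly null basic sequence which is β-unconditionally saturated with constant $1$ for every $\beta<\alpha$ and has no unconditional subsequence.*

We also prove the version with optimal rank.

**Theorem B.** *Let $\alpha=\omega^\gamma$ with $2\le\gamma<\omega_1$, and let $\mathcal B$ be any α-uniform barrier on $\mathbb N$. There is a set $K\subseteq c_{00}\cap B_{c_0}$, weakly compact in $c_0$, with the following properties.*

*(a) Each set $\{g(n):g\in K\}$ is finite, $\{\operatorname{supp}g:g\in K\}=\overline{\mathcal B}$, and $K$ has Cantor–Bendixson index $\alpha+1$.*

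*(b) The evaluations $p_n(g)=g(n)$ form a normalized, monotone, weakly null basic sequence in $C(K)$.*

*(c) For all $d$ and $\varepsilon>0$, every subsequence of $(p_n)$ has a block sequence $y_1,\dots,y_d$ satisfying (1) for $a\in\mathbb R^d$. In particular, no subsequence is unconditional.*

*(d) The sequence $(p_n)$ is β-unconditionally saturated for every $\beta<\alpha$, but not for $\beta=\alpha$.*

This is [LT, Corollary 4.13], with $1+\varepsilon$ in place of $4$ and with the barrier prescribed in advance. The hypothesis $\alpha>\omega$ appears in the introduction of [LT], though not in the statement of that corollary. It is necessary, by the result on $C(\omega^\omega)$ above.

### What is new

We keep the flat blocks of Maurey and Rosenthal, so the blocks and their coding do not depend on α. We force $\mathcal F$-unconditionality by closing the norming set under restriction to members of $\mathcal F$. The connection between these two properties is already noted in [LT]. The new observation is that this renorming preserves copies of the summing basis. Convex blocks of the summing basis are again a summing basis, and Mazur's theorem supplies convex blocks on which the added functionals are small.

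Thus the proof of Theorem A uses neither ordinals nor Ramsey theory. For Theorem B we keep only functionals supported in $\overline{\mathcal B}$, which fixes the rank in advance, and we replace Mazur's theorem by one induction. No result of [LT] is used.

## 2. The Maurey–Rosenthal estimate

This section is the coding argument of [MR], with some freedom in the choice of block sizes.

Fix a list $P_1,P_2,\dots$ in which every finite sequence of finite subsets of $\mathbb N$, including the empty sequence, occurs infinitely often. A *block of type $i\ge1$* is a set $E$ with
$$|E|=4^{i^2}\le\min E.$$
Put $u_E=|E|^{-1/2}\chi_E$. A *chain* is a finite or infinite sequence of blocks $E_1<E_2<\cdots$ such that $P_i=(E_1,\dots,E_{j-1})$ whenever $E_j$ has type $i$. Two properties are immediate.

* **(C1)** Every finite chain can be continued by a block of arbitrarily large type. Once the type is chosen, any sufficiently large integers can serve as the elements of the block.
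* **(C2)** If blocks $E_j$ and $E'_l$ of two chains have the same type, then $j=l$ and the preceding blocks of the two chains coincide. In particular, the types within one chain are distinct.

Let $W$ be the set of all vectors $(\sum_ju_{E_j})|_{[1,n]}$, where $(E_j)$ is a chain and $n\in\mathbb N$. Note that $0\in W$.

A *mean* on a chain is a finite convex combination $\mu=\sum_jw_j\chi_{E_j}/|E_j|$. We regard it as a probability measure on $\mathbb N$ and put
$$y(\mu)=\sum_jw_ju_{E_j}.$$
Means are *successive* if their supports are.

**Lemma 1.** *Let $\mu_1,\dots,\mu_d$ be successive means on a chain $(E_j)$ whose types all exceed $q$. Put $\delta=2^{1-q}$, and let $x=\sum_ka_ky(\mu_k)$ with $\|a\|_\Sigma=1$. Then $\|x\|_\infty\le1$, and $|\langle u_{E_1}+\dots+u_{E_m},x\rangle|=1$ for some $m$. Moreover, for all $f\in W$ and $t\subseteq\mathbb N$,*
$$|\langle f,x\rangle|\le1+\delta,\qquad |\langle f|_t,x\rangle|\le2\sum_k\mu_k(t)+\delta.\tag{2}$$

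*Proof.* Write $x=\sum_jb_ju_{E_j}$. Every partial sum of $(a_k)$ is a partial sum of $(b_j)$. Every partial sum of $(b_j)$ lies between two consecutive partial sums of $(a_k)$, counting the empty sum. Hence $\|b\|_\Sigma=1$, and $|a_k|,|b_j|\le2$. The first two assertions follow, since the $u_{E_j}$ are disjointly supported unit vectors of $\ell_2$ with entries at most $1/2$.

Write $f=v_1+\dots+v_r$, where $(E'_l)_{l\le r}$ is a chain, $v_l=u_{E'_l}$ for $l<r$, and $v_r$ is a restriction of $u_{E'_r}$. Expand both inner products in (2) over the pairs $(E_j,E'_l)$.

Blocks $E,E'$ of different types $i,i'$ satisfy
$$\langle u_E,u_{E'}\rangle\le\frac{\min(|E|,|E'|)}{\sqrt{|E||E'|}}=2^{-|i^2-i'^2|}\le2^{-i-i'}.$$
So the pairs of different types contribute at most $2\sum_{i>q}\sum_{i'\ge1}2^{-i-i'}=\delta$, in absolute value, to either inner product.

If there are pairs of equal type, then by (C2) they are the pairs $(E_j,E'_j)$ with $j\le p$, for some $p$, and $E_j=E'_j$ for $j<p$. Their contribution to $\langle f,x\rangle$ is
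$$b_1+\dots+b_{p-1}+\lambda b_p,\qquad\lambda=\langle v_p,u_{E_p}\rangle\in[0,1],$$
which has absolute value at most $1$. Their contribution to $\langle f|_t,x\rangle$ has absolute value at most
$$\sum_j|b_j|\frac{|t\cap E_j|}{|E_j|}=\sum_k|a_k|\mu_k(t)\le 2\sum_k\mu_k(t).\qquad\blacksquare$$

## 3. Proof of Theorem A

Complete $c_{00}$ under the norm
$$\|x\|=\sup_{g\in G}|\langle g,x\rangle|,\qquad G=\{e_n:n\in\mathbb N\}\cup W\cup\{f|_t:f\in W,\ t\in\mathcal F\}.$$
Clearly $\|e_n\|=1$. The set $G$ is closed under restriction to initial intervals and to members of $\mathcal F$. So $(e_n)$ is a monotone basis and is $\mathcal F$-unconditional with constant $1$.

A chain has at most one block of each type. Hence, for every finite $A$ and every $q\ge1$,
$$\Big\|\sum_{n\in A}e_n\Big\|\le\sum_{i\le q}2^{i^2}+2^{-q}|A|.$$
Thus $\|\sum_{n\in A}e_n\|=o(|A|)$ as $|A|\to\infty$. No bounded functional can therefore exceed a fixed positive number on infinitely many $e_n$, so $(e_n)$ is weakly null.

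Let $M$ be infinite, and choose $q$ with $\delta=2^{1-q}\le\varepsilon$. By (C1), there is an infinite chain $(E_j)$ in $M$ whose types exceed $q$. The functions
$$t\longmapsto|t\cap E_j|/|E_j|$$
are continuous on $\mathcal F$ and bounded by $1$. They tend to $0$ pointwise, because each $t$ is finite. By dominated convergence they are weakly null in $C(\mathcal F)$. Mazur's theorem, applied to tails of this sequence, gives successive means $\mu_1,\mu_2,\dots$ on the chain with
$$\sup_{t\in\mathcal F}\mu_k(t)\le2^{-k-1}.$$
(This step is the familiar functional-analytic proof of Pták's lemma [P].)

For $t\in\mathcal F$, both bounds in (2) are now at most $1+\delta$. So Lemma 1 gives (1) with $y_k=y(\mu_k)$. $\blacksquare$

## 4. Barriers and the Corollary

We recall the standard notions from [NW, PR]; see also [AT]. A *barrier* on $\mathbb N$ is a family $\mathcal B$ of finite sets, none contained in another, such that every infinite set has an initial segment in $\mathcal B$.

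The only $0$-uniform family is $\{\emptyset\}$. For $\alpha>0$, a family $\mathcal B$ of nonempty finite subsets of an infinite set $M$ is *α-uniform on $M$* if, for each $n\in M$, the family $\{s:n<s,\ \{n\}\cup s\in\mathcal B\}$ is $\alpha_n$-uniform on $M\cap(n,\infty)$. Here $\alpha_n+1=\alpha$ if α is a successor, and the ordinals $\alpha_n<\alpha$ increase to α if α is a limit. It is classical that α-uniform barriers on $\mathbb N$ exist for every countable α.

Fix such a barrier $\mathcal B$, and let $T$ be the family of initial segments of its members. Then $T$ is hereditary, compact, and equal to $\overline{\mathcal B}$. Indeed, let $t\subseteq s\in\mathcal B$ and $m>\max s$. The initial segment of $t\cup[m,\infty)$ that lies in $\mathcal B$ cannot be a proper subset of $t$. So $t\in T$, and letting $m\to\infty$ gives $t\in\overline{\mathcal B}$. Finally, $T$ is closed because no infinite set has all its finite initial segments in $T$.

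For $s\in T$, let $\rho(s)$ be the ordinal for which $\{u:s<u,\ s\cup u\in\mathcal B\}$ is $\rho(s)$-uniform. The definition gives:

* **(R1)** $\rho(\emptyset)=\alpha$, and $\rho(t)<\rho(s)$ whenever $s$ is a proper initial segment of $t\in T$.
* **(R2)** If $\eta<\rho(s)$, then $s\cup\{n\}\in T$ and $\rho(s\cup\{n\})\ge\eta$ for all sufficiently large $n$.

**Lemma 2.** *Let $v\in T$, and let $\mathcal C$ be a β-uniform barrier on $\mathbb N$ with $\beta<\rho(v)$. Every infinite $M$ contains an infinite $N$ such that $v\cup(t\cap N)\in T$ for all $t\in\overline{\mathcal C}$.*

*Proof.* Let $r$ be the rank function of $\overline{\mathcal C}$. Choose the elements of $N$ above $v$, in increasing order, maintaining
$$v\cup t\in T\quad\text{and}\quad\rho(v\cup t)>r(t)$$
for every $t\in\overline{\mathcal C}$ consisting of chosen elements. This holds for $t=\emptyset$. At each stage there are finitely many such $t$. By (R2), any sufficiently large $n\in M$ satisfies $v\cup t\cup\{n\}\in T$ and $\rho(v\cup t\cup\{n\})\ge r(t)$ for all of them. Since $r(t)>r(t\cup\{n\})$ whenever $t\cup\{n\}\in\overline{\mathcal C}$, we may choose $n$ next. As $\overline{\mathcal C}$ is hereditary, the lemma follows. $\blacksquare$

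*Proof of the Corollary.* Apply Theorem A with $\mathcal F=T$, and Lemma 2 with $v=\emptyset$. $\blacksquare$

## 5. The version with optimal rank

Keep $\mathcal B,T,\rho$ as above, now with $\alpha=\omega^\gamma$ and $\gamma\ge2$. Write $t_{\le n}=t\cap[1,n]$.

We need a substitute for Mazur's theorem that keeps the chain inside $T$. It comes from repeated averaging, an idea used in [AMT] and in [LT, Lemma 4.7].

Fix an infinite set $M$ and an integer $q$. Call a finite chain $c$ *good* if its blocks lie in $M$, their types exceed $q$, and their union $s$ belongs to $T$. Write $\rho(c)=\rho(s)$ and $\max c=\max s$, with $\max\emptyset=0$.

The lemma says that, by spending rank $\omega^\xi$, we can build a mean of which no set captures much without also spending rank $\omega^\xi$.

**Lemma 3.** *Let $\xi\ge1$ and η be ordinals, and let $\theta>0$. Let $c$ be a good chain with $\rho(c)\ge\eta+\omega^\xi$, and let $n\ge\max c$. Then $c$ extends, by blocks above $n$, to a good chain $c'$ with $\rho(c')\ge\eta$, and there is a mean μ on the new blocks such that, for all $t\in T$,*
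$$\mu(t)>\theta\quad\Longrightarrow\quad\rho(t_{\le\max c'})+\omega^\xi\le\rho(t_{\le n}).\tag{3}$$
*If $\xi\ge2$, then μ can be taken to be the average of any prescribed number $d$ of successive means.*

*Proof.* We use induction on ξ. For the finitely many $v\in T$ contained in $[1,n]$, write
$$\rho(v)=\omega^\xi\sigma_v+\tau_v,\qquad\tau_v<\omega^\xi.$$
Choose $\zeta<\xi$ and $m\in\mathbb N$ such that $\tau_v<\omega^\zeta m$ for all these $v$. If $\xi\ge2$, take $\zeta\ge1$.

For a suitable integer $k\ge2m/\theta$, we construct $c'$, integers $n=n_0<n_1<\dots<n_k=\max c'$, and probability measures $\nu_j$ on $(n_{j-1},n_j]$ such that, for $t\in T$,
$$\nu_j(t)>\theta/2\quad\Longrightarrow\quad\rho(t_{\le n_j})+\omega^\zeta\le\rho(t_{\le n_{j-1}}).\tag{4}$$
Whatever $k$ is, we have $\rho(c)\ge\eta+\omega^\zeta k$. We proceed in $k$ steps, so that the set built after step $j$ has rank at least $\eta+\omega^\zeta(k-j)$.

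* If $\xi=1$, then $\zeta=0$. By (C1), take $k\ge 2m/\theta$ to be a permitted size, of type greater than $q$, for the next block of $c$. Use (R2) $k$ times to choose its elements $n_1<\dots<n_k$ in $M$, above $\max(n,k)$. Let $\nu_j$ be the point mass at $n_j$. Then (4) follows from (R1).
* If $\xi\ge2$, take $k\ge 2m/\theta$ divisible by $d$, and apply the induction hypothesis $k$ times with ζ and $\theta/2$. Let $\nu_j$ be the mean and $n_j$ the maximum of the chain obtained at step $j$.

In both cases $\mu=\frac1k\sum_j\nu_j$ is a mean on the new blocks. In the second case, grouping consecutive terms writes it as the average of $d$ successive means.

Suppose that $\mu(t)>\theta$. Since $m/k\le\theta/2$, at least $m$ indices $j$ satisfy $\nu_j(t)>\theta/2$. Put $v=t_{\le n}$ and $\lambda=\rho(t_{\le n_k})$. By (4) and (R1),
$$\lambda+\omega^\zeta m\le\rho(v)<\omega^\xi\sigma_v+\omega^\zeta m.$$
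Hence $\lambda<\omega^\xi\sigma_v$. So $\lambda=\omega^\xi\sigma+\tau$ with $\sigma<\sigma_v$ and $\tau<\omega^\xi$. This gives $\lambda+\omega^\xi=\omega^\xi(\sigma+1)\le\rho(v)$, which is (3). $\blacksquare$

### Proof of Theorem B

Let $K=K_0\cup K_1\cup K_2$, where
$$\begin{aligned}
K_0&=\{e_n:n\in\mathbb N\}\cup\Big\{\sum_{n\in t}2^{-n}e_n:t\in T\Big\},\\
K_1&=\{f\in W:\operatorname{supp}f\in T\},\\
K_2&=\Big\{\frac{f|_t}{\min s}:f\in W,\ t\subseteq s\in\mathcal B\Big\}.
\end{aligned}$$
The second part of $K_0$ serves only to make every member of $T$ a support. The sets $K_0$ and $K_2$ are closed under all restrictions, and $K_1$ is closed under restriction to initial intervals. We identify $x\in c_{00}$ with $\sum_nx(n)p_n$, so that $\|x\|=\sup_{g\in K}|\langle g,x\rangle|$.

**Compactness and (a).** The supports of the members of $K$ are exactly the members of $T$. Blocks satisfy $|E|\le\min E$, so for $g\in K$ the value $g(n)$ is $0$, $1$, $2^{-n}$, or $1/(m\sqrt k)$ with positive integers $m,k\le n$. Thus each coordinate takes finitely many values.

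It follows that a pointwise limit $g$ of members of $K$ agrees on each $[1,n]$ with a member of $K$. So $g|_{[1,n]}\in K$ for all $n$. As $T$ is closed, $\operatorname{supp}g\in T$. Hence $g$ is finitely supported and belongs to $K$. Therefore $K$ is bounded and pointwise compact, and so it is weakly compact in $c_0$.

By (R1), (R2) and induction, the Cantor–Bendixson derivatives of $T$ are $T^{(\eta)}=\{s:\rho(s)\ge\eta\}$. The support map $K\to T$ is a continuous finite-to-one surjection of compact metrizable spaces. Such a map sends the derived set onto the derived set. By induction, using compactness at limit stages, it sends $K^{(\eta)}$ onto $T^{(\eta)}$. Thus $K^{(\alpha)}=\{0\}$.

**(b)** The sequence $(p_n)$ is normalized. It is monotone because $K$ is closed under restriction to initial intervals. It tends to $0$ pointwise on $K$, so it is weakly null.

**(c)** Given an infinite $M$, an integer $d$ and $\varepsilon>0$, choose $q$ with $\delta=2^{1-q}\le\varepsilon$. Apply Lemma 3 to the empty chain, with
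$$\xi=\gamma,\qquad\eta=0,\qquad n=2d,\qquad\theta=\frac1{2d}.$$
We obtain a good chain and successive means $\mu_1,\dots,\mu_d$ on it whose average μ satisfies (3). Then
$$2\sum_k\mu_k(s)=2d\,\mu(s)\le\min s\qquad(s\in\mathcal B).\tag{5}$$
This is trivial if $\min s>2d$. Otherwise $s_{\le2d}\ne\emptyset$, so $\rho(s_{\le2d})<\omega^\gamma$, and (3) forces $\mu(s)\le1/(2d)$.

Put $y_k=y(\mu_k)$, and let $x=\sum_ka_ky_k$ with $\|a\|_\Sigma=1$. Lemma 1 bounds $|\langle g,x\rangle|$ by $1$ on $K_0$ and by $1+\delta$ on $K_1$. Together with (5), it gives the bound $1+\delta$ on $K_2$. The functional $u_{E_1}+\dots+u_{E_m}$ of Lemma 1 belongs to $K_1$, because the chain is good. Hence $1\le\|x\|\le1+\varepsilon$.

**(d)** Given $\beta<\alpha$, use (R2) to choose $m$ with $\rho(\{m\})>\beta$. Suppose that $\{m\}\cup t\in T$. Then $t\subseteq s$ for some $s\in\mathcal B$ with $\min s\le m$. For every $g\in K$, either $g|_t$ or $g|_t/\min s$ belongs to $K$. Hence
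$$\|x|_t\|\le m\|x\|\qquad(x\in c_{00}).$$
By Lemma 2 with $v=\{m\}$, the sequence $(p_n)$ is β-unconditionally saturated with constant $m$.

Finally, for $g\in K$ and $A\subseteq\mathbb N$ we have $\langle g,x|_A\rangle=\langle g,x|_{A\cap\operatorname{supp}g}\rangle$, and $A\cap\operatorname{supp}g\in T$. A $T$-unconditional subsequence would therefore be unconditional, contrary to (c). So $(p_n)$ is not α-unconditionally saturated. $\blacksquare$
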